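# Space-Time Symmetries and Locality: Which Intrinsic Parities Can Occur

Claude

*Autonomous unpublished manuscript*

> We give a necessary and sufficient condition for an assignment of spins, intrinsic parities and internal quantum numbers to be carried, at one non-zero mass, by local quantum fields. The fields may have any number of components and any Lorentz transformation law, provided each multiplet occurs finitely often. We construct strictly local, positive-metric theories whose only spin-1 particle has imaginary parity, or whose only spin-1 boson and antiboson have opposite parities. We then show that every such anomaly requires all sufficiently high spins at the same mass, and that our spin-1 models contain the smallest towers possible.

The textbook rules for intrinsic parity do not follow from the Poincaré group alone, as Wigner's account of his work with Bargmann and Wightman made clear [1]. Ahluwalia, Johnson and Goldman built a $(1,0)\oplus(0,1)$ field of this Bargmann-Wightman-Wigner (BWW) type, with boson and antiboson of opposite parity [2]. They went on to obtain a spin-1 Majorana particle of parity $\pm i$ [3]. They also found that their BWW field is nonlocal [4], in keeping with the analysis of Lee and Wick [5]. The $CPT$ theorems for finite-component fields [6] and for finitely degenerate mass shells [7] point the same way. Recent local models of Wigner multiplets [8] use doublets of Dirac fields and remain within that finite setting.

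Locality by itself does not imply $CPT$, however. Infinite-component fields evade the usual theorems [9], at the cost of infinite mass degeneracy [10]. The work closest to ours is that of Oksak and Todorov. They gave necessary conditions for $CPT$ invariance, constructed local free fields that violate them [11], and described the two-point functions of irreducible infinite-component fields [12]. Our tower fields are a variant of theirs, and we claim no novelty for that mechanism. What has been missing, as far as we know, is a determination of exactly which spectra locality permits. We supply it here for all spins and for any compact group of unitary symmetries.

Let us fix the setting. A separable Hilbert space carries a positive-energy representation $U$ of the covering of the Poincaré group, with invariant vacuum $\Omega$. A compact metrizable group $G$ also acts unitarily and fixes $\Omega$. It has a character $\chi=\pm1$: an element $g$ commutes with the Poincaré group if $\chi(g)=1$, and acts on it as space inversion if $\chi(g)=-1$. Thus $G$ may contain $P$, $C$, $CP$ and any charges. The letter $\Lambda$ denotes an element of $SL(2,C)\rtimes G$.

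The fields form a linear space $\mathcal F$ of translation-covariant tempered operator distributions on a common invariant domain containing $\Omega$. This space is closed under adjoints and under
$$\phi(x)\mapsto(\Lambda\phi)(x)=U(\Lambda)\,\phi(\Lambda^{-1}x)\,U(\Lambda)^{-1}.$$
Nothing else is assumed about the transformation law. We treat bosons ($\eta=1$) and fermions ($\eta=-1$) separately. The fields commute or anticommute accordingly at spacelike separation, and a rotation by $2\pi$ multiplies them by $\eta=(-1)^{2s}$. Interactions are allowed, and no mass gap is needed.

Take the mass under study to be $1$, and let $E$ project on the corresponding eigenspace of the mass operator. The vectors $E\phi(f)\Omega$ span the one-particle space. Its states at rest form a representation of $SU(2)\times G$,
$$
\mathcal K=\bigoplus_{s,\rho} n_\rho(s)\;[\text{spin }s]\otimes\rho\,\chi^{[s]} . \tag{1}
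$$
Here $\rho$ runs over the irreducible representations of $G$, and $[s]$ is the integer part of $s$. A fixed $\rho$ therefore labels a sequence such as $0^+,1^-,2^+,\dots$. We assume that each $n_\rho(s)$ is finite. Their sum need not be.

Call a representation of $G$ *ordinary* if it admits an antiunitary $\Theta$ with
$$
\Theta^2=1,\qquad \Theta g=\chi(g)^{2s}\,g\,\Theta . \tag{2}
$$
This condition contains the textbook rules. The parities of a particle and its antiparticle multiply to $(-1)^{2s}$. A lone Majorana boson has real parity, and a lone Majorana fermion has Racah's imaginary parity [13]. Pseudoreal boson multiplets are doubled, as in Carruthers' theorem [14].

Call multiplicities $r_\rho\in\{0,1,\dots,\infty\}$ *balanced* if $r_\rho=r_{\bar\rho}$, and $r_\rho$ is even or infinite whenever $\rho$ is pseudoreal (for bosons) or real (for fermions). By the Frobenius-Schur criterion, this says that $\bigoplus r_\rho\,\rho$ admits an antilinear $\theta$ commuting with $G$, with $\theta^2=\eta$.

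**Theorem.** *Finite multiplicities $n_\rho(s)$ occur in a local theory if and only if they can be written as sums of non-negative integers*
$$
n_\rho(s)=d_\rho(s)+t_\rho(s),\qquad t_\rho(s)\le r_\rho,\qquad \lim_{s\to\infty}t_\rho(s)=r_\rho , \tag{3}
$$
*where $\bigoplus_\rho d_\rho(s)\rho$ is ordinary for every $s$, and the $r_\rho$ are balanced. Every such spectrum is realized by free fields.*

We first construct the fields. Suppose that $SL(2,C)\rtimes G$ acts on a vector space $V$ and commutes with an antilinear involution $c$. Let $M(p)(w,v)$ be a form on $V$, antilinear in $w$ and polynomial in $p$ on the shell $p^2=1$, such that
$$
\begin{gathered}
M(\Lambda p)(\Lambda w,\Lambda v)=M(p)(w,v),\qquad M(p)\ge0\ \ \text{for } p^0>0,\\
M(p)(cw,cv)=\eta\,M(-p)(v,w).
\end{gathered}\tag{4}
$$
Put $e_0=(1,\vec 0)$, and let $\pi$ map $V$ into the completion $\mathcal K$ of $V/\ker M(e_0)$. With $\Lambda_p$ the pure boost from $e_0$ to $p$, set $u_v(p)=\pi\Lambda_p^{-1}v$. On the Bose or Fermi Fock space with rest states $\mathcal K$, define
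$$
\phi_v(x)=\int d\tilde p\,\Big[a^\dagger\big(p;u_v(p)\big)e^{ip\cdot x}+a\big(p;u_{cv}(p)\big)e^{-ip\cdot x}\Big], \tag{5}
$$
where $d\tilde p$ is the invariant measure on the forward shell. These fields are tempered and covariant, and $\phi_v^\dagger=\phi_{cv}$. By Eq. (4),
$$
[\phi_w^\dagger(x),\phi_v(0)]_\mp=M(i\partial)(w,v)\int d\tilde p\,\big(e^{-ip\cdot x}-e^{ip\cdot x}\big), \tag{6}
$$
which vanishes for spacelike $x$. Direct sums of such data add their spectra. It is therefore enough to realize $d$ and $t$ separately, in finite-dimensional pieces.

The ordinary part is carried by Weinberg's $(s,0)\oplus(0,s)$ fields [15]. Let $X$ be a finite-dimensional representation of $G$ obeying Eq. (2). Take $v=(v_L,v_R)$ with both entries in $C^{2s+1}\otimes X$, and let elements with $\chi=-1$ exchange the entries. For $p$ of rapidity $\vec\xi$, put
$$
M(p)(w,v)=\langle w_L,e^{-2\vec\xi\cdot\vec J}v_L\rangle+\langle w_R,e^{2\vec\xi\cdot\vec J}v_R\rangle+\langle w_L,v_R\rangle+\langle w_R,v_L\rangle . \tag{7}
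$$
The exponentials are homogeneous polynomials of degree $2s$ in $p$. Let $\vartheta$ be the tensor product of $\Theta$ with the rotation-invariant antiunitary on $C^{2s+1}$, so that $\vartheta^2=\eta$ and $\vartheta\vec J=-\vec J\vartheta$. Then $c(v_L,v_R)=(\eta\vartheta v_R,\vartheta v_L)$ is an involution. It commutes with $G$ by Eq. (2), and Eq. (4) holds. Since $\pi v=v_L+v_R$, the rest states are $[\text{spin }s]\otimes X$.

For the towers we use Majorana's two unitary representations $D$ of $SL(2,C)$ [16], restricted to smooth vectors. One contains every integer spin once, and the other every half-integer spin once. Each has a parity $(-1)^{[s]}$ and a Hermitian four-vector operator with $\Gamma^0=s+\frac12$. Each is equivalent to its complex conjugate, so an antiunitary $j$ commutes with the Lorentz group. As $j$ preserves each spin, it commutes with parity and with $\Gamma^\mu$, and $j^2=\eta$.

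Let $Y$ be a finite-dimensional unitary representation of $G$, with an antiunitary $\theta$ commuting with $G$ and $\theta^2=\eta$. Put
$$
V=D\otimes Y,\qquad c=j\otimes\theta,\qquad M(p)(w,v)=\langle w,\Phi(\Gamma\cdot p)\,v\rangle , \tag{8}
$$
where $\Phi(z)$ is a polynomial whose coefficients are Hermitian operators on $Y$ commuting with $G$. Equation (4) holds if $\Phi(z)\ge0$ for $z>0$ and $\theta\Phi(z)\theta^{-1}=\eta\Phi(-z)$. The contribution to $n_\rho(s)$ is the multiplicity of $\rho$ in the range of $\Phi(s+\frac12)$.

These ranges can be prescribed at will on any finite set $S$ of spins. Given $G$-invariant orthogonal projections $\Pi_s$ for $s\in S$, write $z_s=s+\frac12$ and take
$$
\Phi(z)=z^{(1-\eta)/2}\prod_{s\in S}(z^2-z_s^2)^2\,\Big[1+\sum_{s\in S}\Big(\frac{\Pi_s}{(z-z_s)^2}+\frac{\theta\Pi_s\theta^{-1}}{(z+z_s)^2}\Big)\Big]. \tag{9}
$$
This polynomial has the required properties. It is a positive multiple of $\Pi_s$ at $z_s$, and is positive definite at every other $z>0$.

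Now split $\bigoplus r_\rho\rho$ into finite-dimensional $\theta$-invariant pieces $Y$, and number the copies of each $\rho$. At spin $s$, keep the $i$-th copy exactly when $i\le t_\rho(s)$. By Eq. (3), each copy is dropped at only finitely many spins, so Eq. (9) applies to each piece. This proves sufficiency.

The spin-1 case deserves to be written out. Take a non-self-conjugate $\rho$, with $Y=\rho\oplus\bar\rho$ and $\Phi=(z+\frac32)^2\oplus(z-\frac32)^2$. The fields (5) are then the components of
$$
\psi(x)=\int d\tilde p\;D(\Lambda_p)\Big[\big(\Gamma^0+\tfrac32\big)\,a(p)\,e^{-ip\cdot x}+\big(\Gamma^0-\tfrac32\big)\,b^\dagger(p)\,e^{ip\cdot x}\Big] \tag{10}
$$
and their adjoints, where $a$ and $b^\dagger$ are columns labelled by spin states. The commutator $[\psi(x),\psi^\dagger(0)]$ is $(i\Gamma\cdot\partial+\frac32)^2$ applied to the integral in Eq. (6). The spin-1 entries of $b^\dagger$ drop out, so the whole spin-1 content of the theory is one multiplet $\rho\chi$.

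If $G$ is generated by $P$ with $P^4=1$, and $\rho(P)=-i$, there is a single spin-1 particle, and
$$
U(P)\,a_1^\dagger(\vec p\,)\,U(P)^{-1}=i\,a_1^\dagger(-\vec p\,). \tag{11}
$$
It has no separate antiparticle, and the Hermitian components of $\psi$ both create and annihilate it. This is the imaginary parity of Ref. [3], now in a strictly local theory. (The free model also admits phase rotations of $\psi$, which we have not included in $G$.)

Next let $\rho\chi$ be the doublet with charge $Q=\sigma_3$, $C=\sigma_1$ and $P=\sigma_3$. It is not self-conjugate, because $Pe^{i\pi Q/2}$ acts as $i$. The only spin-1 states are then a boson and an antiboson, exchanged by $C$, with opposite parities and $CP=-PC$. This is a strictly local theory of BWW type.

We now turn to necessity, and begin by recovering Eq. (4) from an arbitrary local theory. Define
$$
\langle\phi(x)\Omega,E\,\phi'(0)\Omega\rangle=\int d\tilde p\;M(p)(\phi,\phi')\,e^{-ip\cdot x},\qquad c\phi=\phi^\dagger . \tag{12}
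$$
Covariance and positivity are immediate. That $M$ is a polynomial is a classical argument [17,18], which we recall.

Smear $\langle\Omega,[\phi^\dagger(x),\phi'(0)]_\mp\Omega\rangle$ with a test function of small support. The result is $\int e^{-ip\cdot x}d\nu(p)$, where $\nu$ is a rapidly decreasing measure on $p^2\ge0$, and it vanishes in every wedge spacelike to the support. The function
$$\int e^{-ip\cdot x}\cos\big(x_5\sqrt{p^2}\big)\,d\nu(p)$$
solves the five-dimensional wave equation. It vanishes with all its derivatives on such a wedge at $x_5=0$.

By Asgeirsson's theorem [19], a smooth solution that vanishes to infinite order on a straight timelike segment vanishes in the double cone spanned by that segment. These double cones cover the wedge for all $x_5$. Averaging in $x_5$ against $2\cos x_5$ isolates the shell $p^2=1$. Hence
$$
\int d\tilde p\,\big[M(p)(\phi,\phi')e^{-ip\cdot x}-\eta\,M(p)(c\phi',c\phi)e^{ip\cdot x}\big]
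$$
vanishes for spacelike $x$. It solves the Klein-Gordon equation, with Cauchy data supported at the origin, and the Fourier transforms of these data are polynomials. So $M(p)=A(\vec p\,)+p^0A'(\vec p\,)$ with polynomials $A,A'$, and the last relation in Eq. (4) holds.

The map $E\phi(f)\Omega\mapsto\tilde f(p)u_\phi(p)$ is isometric and covariant. By Mackey's imprimitivity theorem, it identifies the space $\mathcal K$ of Eq. (1) with the completion of $\mathcal F/\ker M(e_0)$.

The second step reduces the problem to Lorentz modules of finite length. Let $\mathcal F_N$ consist of the fields with $M(p)(\phi,\phi)=O\big((p^0)^N\big)$. By the Schwarz inequality, this is a linear space on which $M$ has degree at most $N$. It is stable under $c$ and under every $\Lambda$. Divide by null vectors and complete it in the norm
$$\|\phi\|^2=\int_{|\vec p|\le1}d\tilde p\,M(p)(\phi,\phi).$$
All norms on a finite-dimensional space of polynomials are equivalent. Therefore $M(p)$, $\pi$, $c$ and $\Lambda$ extend boundedly to the completion $\mathcal V_N$, locally uniformly in $\Lambda$. The representation on $\mathcal V_N$ is continuous, because $U$ is.

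Suppose that $v\in\mathcal V_N$ is smooth, and that $\pi$ annihilates every vector obtained from $v$ by applying at most $N$ Lorentz generators. For any boost generator $\kappa$,
$$
M(e^{t\kappa}e_0)(v,v)=\|\pi e^{-t\kappa}v\|^2=O(t^{2N+2}).
$$
The left side is $e^{-Nt}$ times a polynomial of degree at most $2N$ in $e^t$. It must vanish identically, and so $v=0$.

The smooth vectors thus embed, compatibly with $SU(2)\times G$, in the tensor product of $\mathcal K$ with a finite-dimensional representation. Smooth vectors are dense in each isotypic subspace of $\mathcal V_N$. Each such subspace is therefore finite-dimensional and consists of smooth vectors.

From now on, $V$ denotes a Lie algebra module generated by finitely many of these vectors, and stable under $SU(2)$, $G$ and $c$. Each spin occurs finitely often in $V$, since the generators can change a $G$-type only by $\chi$. The modules $V$, for all $N$, form a directed family. Their images $\pi V$ exhaust each isotypic subspace of $\mathcal K$.

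Let $J_i$ be the angular momenta. Let $\kappa_i$ be the real boost generators, acting on four-vectors by $\kappa_ie_0=e_i$ and $\kappa_ie_k=\delta_{ik}e_0$. Put
$$
\vec L=\tfrac12(\vec J+\vec\kappa),\quad \vec R=\tfrac12(\vec J-\vec\kappa),\quad C_L=4\vec L^{\,2}+1,\quad C_R=4\vec R^{\,2}+1 . \tag{13}
$$
We quote two standard facts [20].

- A finitely generated module with finite spin multiplicities has a finite composition series.
- On an irreducible one, $C_L=\lambda^2$ and $C_R=\mu^2$ with $\lambda-\mu$ an integer. Its spins are $\frac12|\lambda-\mu|,\ \frac12|\lambda-\mu|+1,\dots$, each occurring once. This sequence can terminate only if $\lambda$ and $\mu$ are integers.

In particular $\cos\pi\mu=\eta\cos\pi\lambda$. Write $V=\bigoplus V_\omega$, where $V_\omega$ collects the generalized eigenspaces of $C_L$ with $\cos\pi\lambda=\omega$.

Let $W$ be the module of $SU(2)$-finite antilinear functionals on $V$. Both $c$ and space inversion exchange $C_L$ with $C_R$, and $(C_Lf)(w)=f(C_Rw)$ for $f\in W$. Hence
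$$
cV_\omega=V_{\eta\bar\omega},\qquad gV_\omega=V_{\eta\omega}\ \text{ if }\chi(g)=-1,\qquad W_\omega\text{ pairs only with }V_{\eta\bar\omega}. \tag{14}
$$

Consider $V'=C^4\otimes V$, with $C^4$ the four-vector representation, and denote its operators by a prime. On $C^4$ the $2L_i$ obey the Pauli algebra. For $Z=4\sum_i L_i\otimes L_i+1$, this gives
$$
Z^2=1\otimes C_L,\qquad C_L'=(Z+1)^2 , \tag{15}
$$
and likewise for $C_R$. (This is the simplest case of Kostant's theorem [21].) Thus $\lambda$ shifts by $\pm1$, and $C^4\otimes V_\omega\subset V'_{-\omega}$.

Expand $M$ in harmonic homogeneous polynomials. The expansion is unique, so each term is covariant. The term of degree $k$ defines a module homomorphism $\beta_k:(C^4)^{\otimes k}\otimes V\to W$. Write $M^\pm=M(\pm e_0)$ and $(B^\pm v)(w)=M^\pm(w,v)$. Then
$$
B^\pm v=\sum_k(\pm1)^k\,\beta_k(e_0\otimes\dots\otimes e_0\otimes v). \tag{16}
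$$
For $v\in V_\omega$ and $w\in V_{\omega'}$, the $k$-th term of $M^\pm(w,v)$ vanishes unless $\omega'=\eta(-1)^k\bar\omega$. It follows that $V_0$ is orthogonal to the other summands, and that
$$
\omega\;\eta M^-(w,v)=\bar\omega'\,M^+(w,v). \tag{17}
$$

The third step shows that the summands with $\omega\ne0$ obey the textbook rules. Both $M^+$ and $\eta M^-$ are non-negative, by Eq. (4). Put $w=v$ in Eq. (17) and take imaginary parts. This shows that $V_\omega$ is null for both forms when $\omega$ is not real.

On the sum of the $V_\omega$ with real $\omega\neq0$, let $\varepsilon=\operatorname{sign}\omega$. Only $\omega'=\pm\omega$ contributes, so Eq. (17) becomes $\eta M^-(w,v)=M^+(\varepsilon w,\varepsilon v)$. Together with Eq. (4), this gives
$$
M^+(c\varepsilon w,c\varepsilon v)=M^+(v,w). \tag{18}
$$

Let $H_s$ be the space of highest-weight vectors of spin $s$. Let $\tilde c$ be $c$ followed by the rotation through $\pi$ about the first axis. Then $\tilde c$ preserves $H_s$, commutes with $G$, and has $\tilde c^{\,2}=\eta$. By Eq. (14), $\tilde c\varepsilon=\eta\varepsilon\tilde c$ and $g\varepsilon=\chi(g)^{2s}\varepsilon g$.

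Hence $\Theta=\tilde c\varepsilon$ induces an antiunitary obeying Eq. (2) on the highest-weight rest states of these summands. The definition does not depend on $V$. We have found the ordinary part $d_\rho(s)$.

It remains to treat $\omega=0$, where $\lambda$ and $\mu$ are half-odd integers. Replace $V$ by $V_0$, and $W$ by $W_0$. Every composition factor now has infinitely many spins, and the same holds for tensor products with $C^4$.

The operator $T=\kappa_1+i\kappa_2$ maps $H_s$ to $H_{s+1}$. On an irreducible factor it cannot annihilate a non-zero $H_s$. If it did, the Wigner-Eckart theorem would make the spins up to $s$ a submodule. So for each of our modules $T$ is injective on every $H_s$, and bijective for large $s$.

Identifying $v$ with $Tv$, we regard all the $H_s$ as subspaces of one finite-dimensional space $\hat V$, which they fill for large $s$. Module homomorphisms, including the Casimir operators, act on these spaces independently of $s$. So does $\tilde c$, which commutes with $T$. Since $gT=\chi(g)Tg$, the operators $\chi(g)^{[s]}g$ define an action of $G$ on $\hat V$. This is the reason for the factor $\chi^{[s]}$ in Eq. (1).

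We now compute the map $v\mapsto e_0\otimes v$ of Eq. (16) in this picture. Put $e_+=e_1+ie_2$. As $Te_+=0$, the rule $v\mapsto e_+\otimes v$ defines a fixed map $h:\hat V\to\hat V'$. Let
$$\Xi=\vec J^{\,2}+\vec\kappa^{\,2}=\tfrac12(C_L+C_R)-1,$$
which equals $3$ on $C^4$. For $v\in H_s$,
$$
\begin{aligned}
\Xi'(e_+\otimes v)&=e_+\otimes(\Xi+3+2s)v+2\,e_0\otimes Tv,\\
T(e_0\otimes v)&=e_+\otimes v+e_0\otimes Tv .
\end{aligned}
$$
Eliminating $e_0\otimes Tv$, we find that on every $H_s$ our map is the restriction of
$$
\iota(z)=\tfrac12(\Xi'h-h\,\Xi)-z\,h,\qquad z=s+\tfrac12 . \tag{19}
$$

By Eq. (16), $B^\pm$ on $H_s$ is therefore the restriction of an operator polynomial
$$
\mathcal B^\pm(z)=\sum_k(\pm1)^k\beta_k\,\iota_k(z)\cdots\iota_1(z):\ \hat V\to\hat W , \tag{20}
$$
where $\iota_k$ is the map (19) for the $k$-th tensor factor. It commutes with $G$ at all large physical $z$, and hence at all $z$.

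Let $r^V_\rho$ be the multiplicity of $\rho$ in $\hat V/\ker\mathcal B^+(z)$ for generic $z$. Let $t^V_\rho(s)$ be its multiplicity in $H_s/\ker B^+$. The rank of a polynomial matrix can only drop, and it drops at finitely many points. Thus
$$
t^V_\rho(s)\le r_\rho^V\ \text{ for all }s,\qquad t^V_\rho(s)=r_\rho^V\ \text{ for all large }s. \tag{21}
$$

The last step is to show that the $r^V_\rho$ are balanced. We obtain this from a reflection $s\to-s-1$, of the kind familiar from Regge theory, which here exchanges particles and antiparticles. Define
$$
\Delta(z)=\prod_{\sigma,\tau=\pm1}\frac1{\big(z-\frac12+\frac12(\sigma\lambda+\tau\mu)\big)!}, \tag{22}
$$
with the factorial defined by Euler's gamma function. This is an entire function of $z$, $\lambda^2$ and $\mu^2$. It has real coefficients and is symmetric in $\lambda^2$ and $\mu^2$. Substituting $C_L$ and $C_R$ makes it an operator on $\hat V$ that commutes with $G$ and obeys $\tilde c\,\Delta(z)=\Delta(\bar z)\,\tilde c$.

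The Casimir operators are invertible on $V$, though not necessarily diagonalizable. They therefore have square roots that are polynomials in them, which we again call $\lambda$ and $\mu$. By Eq. (15), $Z\lambda^{-1}$ and its right-handed analogue are commuting involutions of the module $V'$. On their joint eigenspace with eigenvalues $(\sigma,\tau)$,
$$C_L'=(\lambda+\sigma)^2,\qquad C_R'=(\mu+\tau)^2.$$
With $\alpha=\frac12(\sigma\lambda+\tau\mu)$, the corresponding component of Eq. (19) is
$$
\iota_{\sigma\tau}(z)=h_{\sigma\tau}\big(\alpha+\tfrac12-z\big).
$$

The shift of $(\lambda,\mu)$ replaces $\pm\alpha$ by $\pm(\alpha+1)$ in two factors of Eq. (22), and leaves the other two unchanged. Consequently
$$
\Delta'(z)\,h_{\sigma\tau}\big(\alpha+\tfrac12+z\big)=h_{\sigma\tau}\big(z-\tfrac12-\alpha\big)\Delta(z).
$$
Summing over $\sigma$ and $\tau$ gives $\iota(z)\Delta(z)=-\Delta'(z)\,\iota(-z)$. Applied $k$ times to the $k$-th term of Eq. (20), this yields the reflection formula
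$$
\mathcal B^+(z)\,\Delta_V(z)=\Delta_W(z)\,\mathcal B^-(-z). \tag{23}
$$

Let $c$ act on $W$ by $(cf)(w)=\overline{f(cw)}$. Equation (4) says that $cB^+=\eta B^-c$. By polynomial continuation from large spins,
$$
\tilde c\,\mathcal B^+(z)=\eta\,\mathcal B^-(\bar z)\,\tilde c . \tag{24}
$$
Choose $z=iy$, with $y\ne0$ real and with $\mathcal B^+(iy)$ of generic rank. By Eqs. (23) and (24), the antilinear map $\theta_0=\Delta(iy)\,\tilde c$ preserves $\ker\mathcal B^+(iy)$. It commutes with $G$, and
$$
\eta\,\theta_0^2=\Delta(iy)\Delta(-iy).
$$

Since the eigenvalues of $\lambda$ and $\mu$ are real and $y\neq0$, this operator has strictly positive eigenvalues. Its inverse square root is then a real polynomial in $\theta_0^2$. So $\theta=\theta_0(\eta\theta_0^2)^{-1/2}$ acts on $\hat V/\ker\mathcal B^+(iy)$, commutes with $G$, and has $\theta^2=\eta$. The $r^V_\rho$ are balanced.

Finally, both $t^V_\rho(s)$ and $r^V_\rho$ increase with $V$. Call their suprema $t_\rho(s)$ and $r_\rho$. Then $n_\rho(s)=d_\rho(s)+t_\rho(s)$, and the $r_\rho$ are balanced. By Eq. (21), $t_\rho(s)\le r_\rho$, and $\liminf_s t_\rho(s)\ge r^V_\rho$ for every $V$. This is Eq. (3), and the theorem is proved.

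For bosons the criterion can be read directly from the spectrum. Put $\ell_\rho=\liminf_s\min\{n_\rho(s),n_{\bar\rho}(s)\}$. No condition arises if $\rho$ is real or if $\ell_\rho=\infty$. Otherwise the necessary and sufficient conditions are as follows.

- For $\rho\not\cong\bar\rho$: $n_\rho(s)=n_{\bar\rho}(s)$ for all large $s$, and $|n_\rho(s)-n_{\bar\rho}(s)|\le\ell_\rho$ for every $s$.
- For pseudoreal $\rho$: $n_\rho(s)$ is even for all large $s$, and is even for every $s$ if $\ell_\rho=0$.

Necessity follows from Eq. (3), since $r_\rho\le\ell_\rho$. For sufficiency, take $d=n$ when $\rho$ is real and $t=n$ when $\ell_\rho=\infty$. In the first listed case, take $r_\rho=\ell_\rho$ and $d_\rho=d_{\bar\rho}=\max\{0,n_\rho-\ell_\rho,n_{\bar\rho}-\ell_\rho\}$. In the second, take $d=n$ if $\ell_\rho=0$. Otherwise take $r_\rho=2$, with $t_\rho=1$ where $n_\rho$ is odd and $t_\rho=\min\{2,n_\rho\}$ elsewhere.

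The theorem has three further consequences.

First, if infinitely many spins are absent at a given mass, every $r_\rho$ vanishes and all the rules (2) hold there. This extends these rules from finitely degenerate shells to any shell that misses infinitely many spins. In particular, the anomalous purely spin-1 spectra of Refs. [2,3] cannot be carried by any local tempered field, whatever representation space is tried.

Second, a boson multiplet $\rho\chi$ of spin 1 without its conjugate forces $r_\rho=r_{\bar\rho}\ge1$. The field (10) has exactly one multiplet of each of these two types at every other spin, so its towers have the least possible multiplicity. By Eq. (9), any finite set of further spins can be removed or made anomalous as well. No infinite set can be removed.

Third, Racah's rule fails in the same way. Take $G=\{1,P\}$, let $Y$ be two copies of the trivial representation, and give $\Pi_{1/2}$ rank one. The resulting local theory has a single spin-$\frac12$ particle, and its parity is real. The theorem shows that the accompanying tower must be at least doubly degenerate, as it is here.

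We conclude that BWW bosons and Majorana bosons of imaginary parity are compatible with locality, positivity and Poincaré invariance, and that Eq. (3) states their exact price. Our examples are free and infinitely degenerate in mass, and we do not propose them as models of observed $P$ or $CP$ violation. Whether such towers admit scattering is not decided here. Massless particles, antiunitary symmetries, abnormal statistics and non-tempered fields also lie outside the theorem. Within its scope, a departure from the textbook parity rules at a mass where only finitely many spins occur is incompatible with local fields.
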